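\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm,stmaryrd,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\PP{\mathsf P}
\def\QQ{\mathsf Q}
\def\hh{\mathsf h}
\def\FF{\mathcal F}
\def\LL{\mathcal L}
\def\DD{\mathbb D}
\def\one{\mathbbm 1}
\def\Ft{\mathbb F_2}

\begin{document}
\title[Independence times for L\'evy processes]{Independence times for L\'evy processes: a characterization and two counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random time $R$ of a L\'evy process $X$ is an independence time if the increments of $X$ after $R$ are independent of the history up to $R$. Vidmar proved for random walks, and conjectured for L\'evy processes, that this happens exactly when the graph of $R$ is a rectangle: the intersection of an optional set with a set determined by the future increments. Both implications of the conjecture are shown to fail, for every non-deterministic L\'evy process. In its place a characterization is given that is valid for every L\'evy process and each of its random times: $R$ is an independence time if and only if the Dirac mass at $(R,X_R)$ is an $L^1$-limit of deterministic multiples of occupation measures of rectangles. It is also proved that every independence time is either thin or strict, which confirms a second conjecture of Vidmar.
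\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview of results}
Let $X$ be an $\mathbb R^d$-valued L\'evy process and write $(\blacktriangle X)_t:=\Delta_tX:=X_{t+\cdot}-X_t$ for its increments after time $t$. By a \emph{time of $X$} we mean a $[0,\infty]$-valued random variable $R$ that is a.s.\ equal to a measurable function of $X$ and is finite with positive probability. Following Vidmar \cite{V}, such an $R$ is an \emph{independence time} if, given $\{R<\infty\}$, the process $\Delta_RX$ is independent of the $\sigma$-field $\FF_R'$ generated by the values $Z_R$ of the optional processes $Z$. Stopping times have this property, and so does the time of the maximum of a Brownian motion with negative drift.

The time $R$ is \emph{thin} if its graph $\llbracket R\rrbracket$ is covered, up to evanescence, by the graphs of countably many stopping times. It is \emph{strict} if $\PP(R=S<\infty)=0$ for every stopping time $S$. We use the word \emph{rectangle} for a subset of $\Omega\times[0,\infty)$ of the form $O\cap\{\blacktriangle X\in\Gamma\}$, where $O$ is optional and $\Gamma$ is a measurable set of paths.

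Specialized to random walks, the main theorem of \cite{V} (Theorem~2.3 there) says that the independence times are exactly those for which
\begin{equation}\label{eq:rectangle}
\llbracket R\rrbracket=O\cap\{\blacktriangle X\in\Gamma\}\text{ up to evanescence}
\end{equation}
for some $O$ and $\Gamma$. For L\'evy processes the same equivalence holds among thin times, and the law of $\Delta_RX$ is then that of $X$ conditioned on $\Gamma$ \cite[Proposition~3.4]{V}. For strict times a sufficient condition is available \cite[Proposition~3.14]{V}. Two conjectures are made in that paper. The first is that \eqref{eq:rectangle} characterizes all independence times \cite[Subsection~1.1 and Remark~3.15(5)]{V}. The second is that an independence time which is not strict must be thin \cite[Remark~3.5(3)]{V}.

We obtain a characterization in continuous time and settle both conjectures.

\begin{enumerate}[(A)]
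\item A time $R$ of $X$ is an independence time if and only if there are rectangles $E_n$ and constants $c_n$ such that, for all bounded continuous $f$,
\begin{equation}\label{eq:limit}
c_n\int_0^\infty\one_{E_n}(s)f(s,X_s)\,ds\longrightarrow f(R,X_R)\one(R<\infty)\quad\text{in }L^1(\PP).
\end{equation}
Nothing further is assumed about $X$ or $R$ (Theorem~\ref{thm:main}).
\item Every independence time is either thin or strict. It is strict exactly when the law of $\Delta_RX$ is singular to that of $X$ (Theorem~\ref{thm:dichotomy}).
\item For every non-deterministic $X$, condition \eqref{eq:rectangle} is neither sufficient nor necessary for $R$ to be an independence time, even if $R$ is a.s.\ finite (Theorem~\ref{thm:counter}).
\end{enumerate}
Thus rectangles do describe independence times in continuous time, but only in the limit.

The substantial half of (A) is necessity. The path is in general singular near $R$, and it has to be smoothed there in a way that keeps the past independent of the future and changes its law little in total variation. We resample the path just after $R$ and also on a sparse random set of later times. Doob's inequality then gives uniform integrability, and convexity turns weak convergence into strong convergence. For (C) we reduce the question to one about writing a uniform random variable as a sum of two others. The counterexample to necessity comes from an equation with two solutions that have the same marginals, of which one has independent components.

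\subsection{Literature overview}
The independence of past and future \emph{given the present} at random times of Markov processes was studied by Jacobsen \cite{J} and by Getoor and Sharpe \cite{GS}, who gave sufficient conditions in continuous time. Jacobsen and Pitman \cite{JP} characterized it for Markov chains. That property is weaker than the one considered here \cite[Example~2.8]{V}. After \cite{V}, Vidmar and Warren \cite[Theorem~5.7]{VW} found new times at which Brownian motion splits into independent pieces, and Vidmar \cite{V2} characterized in discrete time the splittings whose pieces also have the same law. We know of no earlier necessary and sufficient condition that covers strict times, and of no earlier resolution of either conjecture.

Several ingredients below are borrowed. The Campbell formula in Lemma~\ref{lem:markers} is a variant of \cite[Lemma~3.13]{V}. Resampling on a sparse random set is the usual perturbation in the study of noise sensitivity; see \cite{T}. The use of the dual optional projection to detect thin times is as in \cite{ACJ}. Factorizing Lebesgue measure by dividing up digits is classical; see \cite{GL}. The equation in Lemma~\ref{lem:two} is a discrete Tsirelson equation \cite{Y}, and its first solution is found by coupling from the past, in the spirit of \cite{PW}.

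\subsection{Setting}
Throughout, $(\Omega,\mathcal G,\FF,\PP)$ is a filtered probability space satisfying the usual hypotheses. The process $X$ is adapted and c\`adl\`ag, $X_0=0$, and each $\Delta_tX$ is independent of $\FF_t$ and has the same law $\LL$ as $X$. The completed natural filtration of $X$, which is right-continuous, is denoted $\FF^X$. The usual hypotheses cost nothing: by Lemma~\ref{lem:filtration} the class of independence times does not depend on the filtration, and the optional sets that we construct are optional for the uncompleted natural filtration. Auxiliary independent random variables are defined on an extension of the space. For the general theory of processes we refer to \cite{HWY}.

\subsection{Miscellaneous notation}
Expectations are written $\PP[\,\cdot\,]$, and $\PP':=\PP(\,\cdot\,\vert R<\infty)$. The space of c\`adl\`ag paths $[0,\infty)\to\mathbb R^d$ vanishing at zero is $\DD$, with the $\sigma$-field $\mathcal D$ generated by the coordinates. A \emph{cylinder function} is a bounded uniformly continuous function of finitely many coordinates. These functions are dense in $L^1$ and in $L^2$ of every finite measure on $\DD$. We write $C_b$ for the bounded continuous functions on $[0,\infty)\times\mathbb R^d$, and $\langle a\rangle$ for the fractional part of $a$.

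The path $\omega$ stopped at $t$ is $\omega^t$, and $\omega\oplus_t\omega':=\omega^t+\omega'((\cdot-t)^+)$ is concatenation at $t$. For a finite measure $\nu$ on $\DD$, let $K_t\nu$ be the image of $\LL\otimes\nu$ under $\oplus_t$. So $K_t$ prefixes an independent piece of the L\'evy process of length $t$, and $K_sK_t=K_{s+t}$. For a measure $\alpha$ on $[0,\infty)\times\DD$, let $\alpha\odot\nu$ be the image of $\alpha\otimes\nu$ under $(s,\omega,\omega')\mapsto(s,\omega\oplus_s\omega')$.

If $\phi$ is measurable on $[0,\infty)\times\DD$, and bounded or nonnegative, then by the strong Markov property the optional projection of $(\phi(t,X))_{t\geq0}$ is
\begin{equation}\label{eq:projection}
t\mapsto\int\phi(t,X\oplus_t\omega)\,\LL(d\omega).
\end{equation}

\section{The characterization}

We start with two lemmas that are used again in the later sections. The first removes the filtration from the problem.

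\begin{lemma}\label{lem:filtration}
For every bounded optional $Z$ there is a bounded measurable $z$ on $[0,\infty)\times\DD$ such that, for every time $R$ of $X$,
$$\PP[Z_R\one(R<\infty)\,\vert\,X]=z(R,X^R)\one(R<\infty)\quad\text{a.s.}$$
In particular, $R$ is an independence time if and only if $(R,X^R)$ and $\Delta_RX$ are independent under $\PP'$.
\end{lemma}

\begin{proof}
By a monotone class argument we may take $Z$ c\`adl\`ag. Integrating against a regular conditional law of the path of $Z$ given $X$ yields a bounded measurable $\phi(t,\omega)$, c\`adl\`ag in $t$, such that the conditional expectation above equals $\phi(R,X)\one(R<\infty)$ for every $R$. As $\Delta_tX$ is independent of $\FF_t$, we have $\phi(t,X)=\PP[Z_t\vert X^t]$ a.s. Hence $\phi(\cdot,X)$ is $\FF^X$-optional. It is therefore indistinguishable from \eqref{eq:projection}, which is a measurable function $z$ of $(t,X^t)$. The last assertion follows, because $(R,X^R)$ is $\FF'_R$-measurable.
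\end{proof}

The second lemma provides a stationary set of well-separated markers.

\begin{lemma}\label{lem:markers}
Suppose that $X$ is not deterministic. There is a $D\in\mathcal D$, depending only on the path on $[0,4]$, for which the sets $\Xi(\omega):=\{t\geq0:\Delta_t\omega\in D\}$ have the following properties.
\begin{enumerate}[(i)]
\item For every $\omega$, distinct points of $\Xi(\omega)$ are more than $1$ apart.
\item $\Xi(X)$ is a.s.\ unbounded.
\item There is a finite non-zero measure $\QQ$ on $\DD$ such that, for measurable $\phi\geq0$,
\begin{equation}\label{eq:campbell}
\PP\Big[\sum_{t\in\Xi(X)}\phi(t,X)\Big]=\int_0^\infty dt\int\phi(t,\omega)\,K_t\QQ(d\omega).
\end{equation}
\end{enumerate}
\end{lemma}

We write $\tau:=\min\Xi$, with $\min\emptyset:=\infty$. This map is measurable by the Lusin--Novikov theorem.

\begin{proof}
If $X$ has jumps, choose $\epsilon>0$ such that jumps of norm greater than $\epsilon$ occur, and let $D$ consist of the paths whose first such jump is at time $2$. Otherwise there is a linear functional $L$ for which $L(X)$ is a non-degenerate Brownian motion with drift. In that case let $D$ consist of those $\omega$ for which
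$$\sup\{L(\omega(s)):s\in[0,4],\ |s-2|\geq1/n\}<L(\omega(2))\quad\text{for all }n\in\mathbb N.$$
In both cases (i) is immediate. The event $\{\Xi(X)\cap(0,1]\neq\emptyset\}$ occurs if the first large jump falls in $(2,3)$, respectively if $L(X)$ has a unique maximizer on $[0,5]$ and it lies in $(2,3)$. So this event has positive probability. It depends only on $X^5$, and (ii) follows by independence of the increments.

Put $\QQ(H):=\PP[\sum_{t\in\Xi(X)\cap(0,1]}H(\Delta_tX)]$ for bounded measurable $H\geq0$. If $(0,1]$ is replaced by $(0,b]$, this expectation is additive and nondecreasing in $b$, so it equals $b\QQ(H)$. Consequently
$$\PP\Big[\sum_{t\in\Xi(X),\,t>0}Z_tH(\Delta_tX)\Big]=\QQ(H)\,\PP\Big[\int_0^\infty Z_t\,dt\Big]$$
for $Z=\one_{F\times(a,b]}$ with $F\in\FF_a$, and hence for all predictable $Z\geq0$. Since $\Xi$ is countable, Fubini's theorem gives $\LL(D)=0$. By the strong Markov property, $\Xi(X)$ then a.s.\ contains neither $0$ nor a jump time of $X$. Away from the jump times a process $z(t,X^t)$ agrees with the predictable process $z(t,X^{t-})$, where $X^{t-}$ is $X$ stopped just before $t$. This proves \eqref{eq:campbell} for $\phi(t,\omega)=z(t,\omega^t)H(\Delta_t\omega)$, which suffices.
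\end{proof}

\begin{theorem}\label{thm:main}
For a time $R$ of $X$ the following are equivalent.
\begin{enumerate}[(a)]
\item\label{a} $R$ is an independence time.
\item\label{b} There are optional sets $O_n$, sets $\Gamma_n\in\mathcal D$ and constants $c_n\in(0,\infty)$ such that the rectangles $E_n:=O_n\cap\{\blacktriangle X\in\Gamma_n\}$ satisfy \eqref{eq:limit} for every $f\in C_b$.
\end{enumerate}
In that case one can arrange that the convergence in \eqref{eq:limit} also holds a.s., for all $f\in C_b$ simultaneously.
\end{theorem}

Some comments precede the proof.

\begin{remark}
\leavevmode
\begin{enumerate}
\item The sufficient condition of \cite[Proposition~3.14]{V} asks that $\delta_R\one(R<\infty)$ be equal to an optional process times $dA$, with $A$ an incremental functional in the sense of that paper. The process $c_n\int_0^\cdot\one_{\Gamma_n}(\Delta_sX)\,ds$ is such a functional. So that condition becomes necessary as well once equality is relaxed to convergence.
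\item The rectangles in \ref{b} are obtained from Mazur's theorem and are not explicit. We do not know whether every independence time is a limit in probability of thin independence times.
\end{enumerate}
\end{remark}

\begin{example}
The dependence of $f$ on the space variable cannot be dropped. Let $X$ be a compound Poisson process with equally likely jumps $\pm1$, and let $T$ be its first jump time. Put $R:=T$ if the first two jumps are equal, and $R:=\infty$ otherwise. Then $X_R$ determines the first jump of $\Delta_RX$, so $R$ is not an independence time. Take $O_n:=\llbracket0,T\rrparenthesis$ and $c_n:=n$, and let $\Gamma_n$ consist of the paths that jump by time $1/n$ and whose first two jumps are equal. Then \eqref{eq:limit} holds for every $f\in C_b$ that depends on time only.
\end{example}

Fix a countable set $\mathcal C\subset C_b$ that contains the constant $1$ and determines weak convergence of finite measures.

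\begin{proof}[Proof of Theorem~\ref{thm:main}, \ref{b}$\Rightarrow$\ref{a}]
Let $\kappa_n(ds):=c_n\one_{E_n}(s)\,ds$. The total masses of the $\kappa_n$ converge in $L^1$. They are thus uniformly integrable, and $\LL(\Gamma_n)>0$ for large $n$. Pass to a subsequence along which \eqref{eq:limit} holds a.s.\ for all $f\in\mathcal C$. Then a.s.\ the image of $\kappa_n$ under $s\mapsto(s,X_s)$ converges weakly to $\delta_{(R,X_R)}\one(R<\infty)$. It follows that
\begin{equation}\label{eq:Psi}
\PP\Big[\int\Psi_s\,\kappa_n(ds)\Big]\to\PP[\Psi_R;R<\infty]
\end{equation}
for every bounded measurable process $\Psi$ such that, $\PP'$-a.s., $\Psi_s\to\Psi_R$ as $(s,X_s)\to(R,X_R)$.

Take $\Psi_s=g(s)\phi(X^s)H(\Delta_sX)$. Here $g$ is bounded and continuous, $\phi$ and $H$ are cylinder functions, and $H$ involves only times $t>0$ for which $X$ is $\PP'$-a.s.\ continuous at $R+t$. This excludes only countably many $t$. If $(s,X_s)\to(R,X_R)$, then $X_{s\wedge t}\to X_{R\wedge t}$ for every $t$, and $X_{s+t}-X_s\to X_{R+t}-X_R$ for the permitted $t$. So \eqref{eq:Psi} applies. By Fubini's theorem and the independence of $\Delta_sX$ and $\FF_s$,
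$$\PP\Big[\int\Psi_s\,\kappa_n(ds)\Big]=\PP\Big[\int g(s)\phi(X^s)\,\kappa_n(ds)\Big]\,\LL(H\vert\Gamma_n).$$
The choice $g=\phi=1$ shows that $\LL(H\vert\Gamma_n)\to\PP'[H(\Delta_RX)]$. Letting $n\to\infty$ in the general case now gives
$$\PP'[g(R)\phi(X^R)H(\Delta_RX)]=\PP'[g(R)\phi(X^R)]\,\PP'[H(\Delta_RX)].$$
A monotone class argument and Lemma~\ref{lem:filtration} yield \ref{a}.
\end{proof}

For the converse we need a bound on the effect of resampling. Let $X'$ be an independent copy of $X$. If $M$ is a locally finite union of intervals $(a,b]$, let $\one_M\cdot\omega$ be the path $t\mapsto\int_{(0,t]\cap M}d\omega$, the integral being a finite sum of increments. Put
$$Y^{M,s}:=X+\one_{M\cap(s,\infty)}\cdot(X'-X).$$
This is $X$ with its increments on $M\cap(s,\infty)$ resampled.

\begin{lemma}\label{lem:doob}
For deterministic $M$, every time $R$ of $X$ and every bounded measurable $\phi$ on $\DD$,
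$$\PP[|\phi(Y^{M,R})|;R<\infty]\leq2\|\phi\|_{L^2(\LL)}.$$
\end{lemma}

\begin{proof}
Cylinder functions are dense in $L^2$ of the sum of $\LL$ and the law of $Y^{M,R}$ on $\{R<\infty\}$. We may therefore assume that $\phi$ is a nonnegative cylinder function. Let $N_s$ be the integral of $\phi(Y^{M,s})$ over $X'$, with $X$ held fixed. It is right-continuous in $s$, by bounded convergence. It is also a version of $\PP[\phi(X)\vert\mathcal H_s]$, where $\mathcal H_s$ is generated by $X^s$ and by the increments of $X$ off $M$. The left-hand side equals $\PP[N_R;R<\infty]\leq\PP[\sup_sN_s]$, and Doob's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \ref{a}$\Rightarrow$\ref{b}]
Call a finite measure $m$ on $[0,\infty)\times\DD$ \emph{admissible} if its second marginal is absolutely continuous with respect to $\LL$. For such an $m$ and $f\in C_b$, let $m[f]\in L^1(\LL)$ be the density of the second marginal of $f(s,\omega(s))\,m(ds,d\omega)$. Let $\mu$ and $\alpha$ be the images of $\PP(\,\cdot\,;R<\infty)$ under $(R,X)$ and $(R,X^R)$, respectively. Then $\mu[f](X)=f(R,X_R)\one(R<\infty)$.

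Fix $f_1,\dots,f_k\in C_b$ and $\eta>0$. Say that $m$ is \emph{good} if it is admissible and $\|m[f_i]-\mu[f_i]\|_1<\eta$ for all $i\leq k$. In three steps we find a good measure that is a multiple of the restriction of $ds\otimes\LL$ to a rectangle.

\smallskip
\emph{Step 1. There are an $\ell>0$ and a probability $\nu'$ on $\DD$ such that $\alpha\odot K_\ell\nu'$ is good.}

Let $p,\epsilon\in(0,1)$. Partition $\mathbb R$ into the cells $(\epsilon(U+j),\epsilon(U+j+1)]$, $j\in\mathbb Z$, with $U$ uniform on $(0,1)$. Select each cell independently with probability $p$, and let $M$ be the union of the selected cells. All of this is independent of $(X,X')$. On $\{R<\infty\}$ let $J$ be the union of the cell containing $R$ and the next cell, and put
$$M^+:=M\cup J,\qquad Y:=Y^{M,R},\qquad Y^+:=Y^{M^+,R}.$$
Given $(X,X')$, the set $M^+$ is distributed as $M$ conditioned on the event $\{J\subset M\}$, whose probability is $p^2$. Lemma~\ref{lem:doob} therefore gives
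\begin{equation}\label{eq:bounds}
\begin{split}
\PP[|\phi(Y)|;R<\infty]&\leq2\|\phi\|_{L^2(\LL)},\\
\PP[|\phi(Y^+)|;R<\infty]&\leq2p^{-2}\|\phi\|_{L^2(\LL)}.
\end{split}
\end{equation}

The paths $Y^+$ and $X$ agree on $[0,R]$, and
$$\Delta_RY^+=\Delta_RX+\one_{M^+-R}\cdot(\Delta_RX'-\Delta_RX).$$
Given $X$, the path $\Delta_RX'$ and the set $M^+-R$ are independent, with laws that do not depend on $X$. So by \ref{a}, $\Delta_RY^+$ is independent of $(R,X^R)$ under $\PP'$. Call its law $\nu_{p,\epsilon}$. The image of $\PP(\,\cdot\,;R<\infty)$ under $(R,Y^+)$ is then $\alpha\odot\nu_{p,\epsilon}$, and it is admissible by \eqref{eq:bounds}. Since $M^+-R\supset(0,\epsilon]$, the law $\nu_{p,\epsilon}$ lies in the range of $K_\epsilon$.

We claim that, for every bounded measurable $\phi$,
\begin{align}
\lim_{\epsilon\downarrow0}\PP[|\phi(Y^+)-\phi(Y)|;R<\infty]&=0\quad\text{for each }p,\label{eq:first}\\
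\lim_{p\downarrow0}\sup_\epsilon\PP[|\phi(Y)-\phi(X)|;R<\infty]&=0.\label{eq:second}
\end{align}
The constants in \eqref{eq:bounds} do not depend on $\epsilon$, and the first does not depend on $p$. It is thus enough to treat cylinder functions. The uniform distance between $Y^+$ and $Y$ is at most twice the oscillation of $X'-X$ on $[R,R+2\epsilon]$, so \eqref{eq:first} follows from right-continuity. Next,
$$|Y_t-X_t|\leq2\sup_{s\leq t}|(\one_M\cdot(X'-X))_s|.$$
Given $M$, this supremum is distributed as that of $|X'-X|$ over an initial time interval whose length is the Lebesgue measure of $M\cap[0,t]$. That length has mean $pt$. Hence $Y_t-X_t\to0$ in probability as $p\downarrow0$, uniformly in $\epsilon$, and \eqref{eq:second} follows.

Now $\int\phi\cdot(\alpha\odot\nu_{p,\epsilon})[f]\,d\LL=\PP[f(R,X_R)\phi(Y^+);R<\infty]$. Given finitely many $\phi$, choose first $p$ and then $\epsilon$ small. By \eqref{eq:first} and \eqref{eq:second} we find that $(\mu[f_i])_{i\leq k}$ lies in the weak closure, in $L^1(\LL)^k$, of the vectors $((\alpha\odot\nu_{p,\epsilon})[f_i])_{i\leq k}$. By Mazur's theorem it lies in the norm closure of their convex hull. The factor $\alpha$ is the same for all of them, so $\alpha\odot\nu$ is good for some finite convex combination $\nu$ of the laws $\nu_{p,\epsilon}$. If $\ell$ is the least $\epsilon$ used, then $\nu=K_\ell\nu'$ for some probability $\nu'$.

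\smallskip
\emph{Step 2. There are measurable $z,H\geq0$ such that $z(s,\omega^s)H(\Delta_s\omega)\,ds\,\LL(d\omega)$ is good.}

Keep $\nu=K_\ell\nu'$ from Step 1. Let $d_{t,w}\omega:=\omega\oplus_t\Delta_{t+w}\omega$ be the path $\omega$ with the interval $(t,t+w]$ cut out. This map preserves $\LL$, and $d_{t,w}\omega\to\omega$ pointwise as $w\downarrow0$. Approximation by cylinder functions shows that $g\circ d_{t,w}\to g$ in $L^1(\LL)$ for all $g\in L^1(\LL)$. Note also that inserting an independent piece of the L\'evy process, of length $w$, at the deterministic time $t$ turns the signed measure $g\,d\LL$ into $(g\circ d_{t,w})\,d\LL$.

Fix $f\in C_b$. Let $m_j$ be the restriction of $\alpha\odot\nu$ to $\{(j-1)\ell\leq s<j\ell\}$, and put $g_j:=m_j[f]$, so that $\sum_j\|g_j\|_1<\infty$. Under $m_j$ the piece of the path on $(s,s+\ell]$ is a piece of the L\'evy process, independent of the rest, and $j\ell\in(s,s+\ell]$. Inserting a piece of length $w$ at time $j\ell$ therefore has the effect of replacing $\nu$ by $K_{\ell+w}\nu'=K_w\nu$. It follows that $\alpha\odot K_w\nu$ is admissible for every $w\geq0$, and that
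\begin{equation}\label{eq:insert}
(\alpha\odot K_w\nu)[f]=\sum_{j\geq1}g_j\circ d_{j\ell,w}\to(\alpha\odot\nu)[f]\quad\text{in $L^1(\LL)$ as }w\downarrow0.
\end{equation}

Let $\alpha_u$ be the image of $\alpha\odot\LL$ under $(s,\omega)\mapsto(s+u,\omega^{s+u})$. Then $\alpha_u\odot K_v\nu$ is the image of $\alpha\odot K_{u+v}\nu$ under $(s,\omega)\mapsto(s+u,\omega)$. It is thus admissible, and
\begin{multline*}
\|(\alpha_u\odot K_v\nu)[f]-(\alpha\odot K_{u+v}\nu)[f]\|_1\\
\leq\PP[|f(R+u,X_R+X'_u)-f(R,X_R)|;R<\infty],
\end{multline*}
which tends to $0$ with $u$. Combine this with \eqref{eq:insert} and average over $u$ and $v$. For small $\delta>0$ we find that $\bar\alpha\odot\bar\nu$ is good, where
$$\bar\alpha:=\frac1\delta\int_0^\delta\alpha_u\,du,\qquad\bar\nu:=\frac1\delta\int_0^\delta K_v\nu\,dv.$$

Let $\lambda$ be the image of $ds\otimes\LL$ under $(s,\omega)\mapsto(s,\omega^s)$. We check that $\bar\alpha\ll\lambda$ and $\bar\nu\ll\LL$. Let $N$ be $\lambda$-null and let $N'$ be $\LL$-null. By Fubini's theorem, $\LL$-a.e.\ $\omega$ satisfies $(t,\omega^t)\notin N$ and $\Delta_t\omega\notin N'$ for a.e.\ $t$. The same is then true almost everywhere under the admissible measure $\alpha\odot K_\delta\nu$. For $u\in(0,\delta)$, the images of this measure under $(s+u,\omega^{s+u})$ and $\Delta_{s+u}\omega$ are $\alpha_u$ and $\PP(R<\infty)K_{\delta-u}\nu$. Integration over $u$ gives $\bar\alpha(N)=\bar\nu(N')=0$.

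Since $\lambda\odot\LL=ds\otimes\LL$, we may take $z:=d\bar\alpha/d\lambda$ and $H:=d\bar\nu/d\LL$.

\smallskip
\emph{Step 3. The functions $z$ and $H$ may be replaced by multiples of indicators.}

For a measure $m$ as in Step 2 we have $m[f](X)=\int z(s,X^s)H(\Delta_sX)f(s,X_s)\,ds$. By truncation we may assume that, for some $a\in(0,\infty)$, both $z$ and $H$ are bounded by $a$ and $z$ vanishes for $s>a$. We use the following fact. If $I$ is a bounded interval, $\chi:I\to[0,1]$ is measurable, $\varphi$ is integrable and $b\in\mathbb R$, then for either sign
\begin{equation}\label{eq:oscillate}
\int_I\one\big(\langle n(b\pm s)\rangle<\chi(s)\big)\varphi(s)\,ds\to\int_I\chi(s)\varphi(s)\,ds\quad\text{as }n\to\infty.
\end{equation}
For simple $\chi$ this is the Riemann--Lebesgue lemma for periodic functions. In general take $\varphi\geq0$ and approximate $\chi$ uniformly from above and from below.

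First replace $z(s,X^s)$ by $a\one_O(s)$, where $O:=\{\langle ns\rangle<z(s,X^s)/a\}$ is optional. By \eqref{eq:oscillate}, applied path by path, and bounded convergence, the measure remains good for large $n$. Fix such an $O$. If $X$ is deterministic, then $H(\Delta_sX)$ is constant and we are done. Otherwise take $\tau$ from Lemma~\ref{lem:markers} and replace $H$ by $a\one_\Gamma$, where
$$\Gamma:=\{\tau<\infty,\ \langle n'\tau\rangle<H/a\}.$$
A.s.\ the interval $[0,a]$ splits into finitely many intervals, on each of which $\tau(\Delta_sX)=b-s$ for some $b$. So \eqref{eq:oscillate} applies again, and the measure remains good for large $n'$.

\smallskip
To conclude, apply these steps to the first $n$ members of $\mathcal C$, with $\eta=2^{-n}$. This gives $E_n$ and $c_n$ for which \eqref{eq:limit} holds for all $f\in\mathcal C$, both in $L^1$ and a.s. By the choice of $\mathcal C$, it a.s.\ holds for all $f\in C_b$. The total masses are uniformly integrable, because $1\in\mathcal C$, so the convergence is also in $L^1$.
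\end{proof}

\section{Thin and strict times}

An arbitrary random time may have both a thin and a strict part. For independence times of $X$ this cannot happen.

\begin{theorem}\label{thm:dichotomy}
Let $R$ be a time of $X$ that is an independence time, and let $\nu$ be the law of $\Delta_RX$ under $\PP'$. Exactly one of the following holds.
\begin{enumerate}[(I)]
\item $R$ is thin, even relative to $\FF^X$, and $\nu=\LL(\,\cdot\,\vert\Gamma)$ for some $\Gamma\in\mathcal D$ with $\LL(\Gamma)>0$.
\item $R$ is strict and $\nu$ is singular to $\LL$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a stopping time $S$ the event $\{R=S<\infty\}$ belongs to $\FF'_R$. Hence, for $N\in\mathcal D$,
$$\PP(R=S<\infty)\,\nu(N)=\PP(R=S<\infty,\ \Delta_SX\in N)\leq\LL(N).$$
If $\nu$ is singular to $\LL$, it follows that $R$ is strict.

Suppose that $\nu$ is not singular to $\LL$. Choose a measurable $H:\DD\to[0,1]$ with $\LL(H)>0$ and $H\,d\LL\leq d\nu$. Write $R=r(X)$ a.s., with $r$ measurable, and let $\alpha$ be the image of $\PP(\,\cdot\,;R<\infty)$ under $(R,X^R)$. Let $A$ be the dual $\FF^X$-optional projection of $\one_{\llbracket R,\infty\rrparenthesis}$. By \eqref{eq:projection},
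$$\PP\Big[\int\phi(s,X)\,dA_s\Big]=(\alpha\odot\LL)(\phi)$$
for all measurable $\phi\geq0$. On the other hand, independence means that $\alpha\odot\nu$ is the image of $\PP(\,\cdot\,;R<\infty)$ under $(R,X)$. Therefore
$$\PP\Big[\int\one(s\neq R)H(\Delta_sX)\,dA_s\Big]\leq(\alpha\odot\nu)\{(s,\omega):s\neq r(\omega)\}=0.$$
The continuous part $A^c$ of $A$ does not charge the single point $R$. So, using \eqref{eq:projection} once more,
$$0=\PP\Big[\int H(\Delta_sX)\,dA^c_s\Big]=\LL(H)\,\PP[A^c_\infty].$$
Thus $dA$ is carried by the set $O$ of its atoms, which is a countable union of graphs of $\FF^X$-stopping times. Finally $\PP[\one_{O^c}(R);R<\infty]=\PP[\int\one_{O^c}\,dA]=0$, and $R$ is thin. The form of $\nu$ is now given by the result on thin times quoted after \eqref{eq:rectangle} \cite[Proposition~3.4]{V}.
\end{proof}

\section{Counterexamples}

In this section $X$ is not deterministic, and $\tau$ and $\QQ$ are as in Lemma~\ref{lem:markers}.

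\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}[(I)]
\item\label{I} There is an a.s.\ finite time $R$ of $X$ that satisfies \eqref{eq:rectangle} but is not an independence time. It can be chosen so that the joint law of $(R,X^R)$ and $\Delta_RX$ is equivalent to the product of their laws.
\item\label{II} There is an a.s.\ finite time $R$ of $X$ that is an independence time but does not satisfy \eqref{eq:rectangle} for any optional $O$ and $\Gamma\in\mathcal D$.
\end{enumerate}
\end{theorem}

The proof is given after two lemmas. Let $G:=\Ft^{\mathbb N}$, with Haar probability $\hh$. A \emph{decomposition} is a triple $(F,x,y)$, where $F\subset G$ is a Borel set with $\hh(F)>0$ and $x,y:F\to G$ are Borel maps with $x(g)+y(g)=g$. We regard $x$ and $y$ as random variables under $\hh(\,\cdot\,\vert F)$.

\begin{lemma}\label{lem:transfer}
To each decomposition $(F,x,y)$ one can associate a time $R$ of $X$, which is a function of $X^5$ with values in $[0,1]\cup\{\infty\}$, so that the following hold.
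\begin{enumerate}[(i)]
\item\label{t1} $R$ is an independence time if and only if $x$ and $y$ are independent. If the joint law of $x$ and $y$ is equivalent to the product of their laws, then the same is true of $(R,X^R)$ and $\Delta_RX$ under $\PP'$.
\item\label{t2} Suppose that $A,B\subset G$ are compact, that addition maps $A\times B$ bijectively onto $F$, and that $(x,y)$ is its inverse. Then $R$ satisfies \eqref{eq:rectangle}.
\item\label{t3} Suppose that there is a decomposition $(F,x',y')$ such that $x'$ has the law of $x$, $y'$ has the law of $y$, and $x'\neq x$ a.e.\ on $F$. Then $R$ does not satisfy \eqref{eq:rectangle}.
\end{enumerate}
\end{lemma}

\begin{proof}
We first pass from $G$ to the real line, using extra digits to absorb the carries. Let
$$Q:=\prod_{j\geq1}\{0,\dots,2^j-1\},\qquad Q_0:=\prod_{j\geq1}\{0,\dots,2^j-2\}.$$
Under the product of the uniform laws on $Q$, the set $Q_0$ has measure $c:=\prod_j(1-2^{-j})>0$. Identify $\Ft$ with $\{0,1\}$ and put
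$$\iota(q,g):=\sum_{j\geq1}\frac{2q_j+g_j}{2^2\,2^3\cdots2^{j+1}},\qquad(q,g)\in Q\times G.$$
This is a mixed radix expansion. It carries the uniform law to Lebesgue measure on $[0,1]$, only countably many points have two expansions, and $\iota$ is injective on $Q_0\times G$. For $q\in Q_0$ and $x,y\in G$,
\begin{equation}\label{eq:carry}
\iota(q,x)+\iota(0,y)=\iota(q+xy,\,x+y).
\end{equation}
Here $xy$ is the coordinatewise product, $q+xy$ is computed in the integers, and $x+y$ is computed in $G$.

Let $E\subset[0,1]$ consist of those points $t=\iota(q+x(g)y(g),g)$, with $(q,g)\in Q_0\times F$, that have only one expansion. For such a $t$ put
$$u(t):=\iota(q,x(g)),\qquad v(t):=\iota(0,y(g)),$$
so that $u(t)+v(t)=t$ by \eqref{eq:carry}. For fixed $g$ the translation $q\mapsto q+x(g)y(g)$ preserves the uniform measure. So the Borel set $E$ has Lebesgue measure $c\,\hh(F)$. Moreover, if $t$ is uniform on $E$, then $q$ and $g$ are independent, $q$ is uniform on $Q_0$, and $g$ has law $\hh(\,\cdot\,\vert F)$. In particular, $u$ and $v$ are independent if and only if $x$ and $y$ are. Equivalence of the joint law with the product of the marginals also passes from $(x,y)$ to $(u,v)$.

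Define $R:=u(\tau(X))$ if $\tau(X)\in E$, and $R:=\infty$ otherwise. This is a function of $X^5$. The set $\Xi(X)$ has at most one point in $[0,1]$, and $K_t=K_{u(t)}K_{v(t)}$. Hence \eqref{eq:campbell} gives, for measurable $z,H\geq0$,
\begin{equation}\label{eq:joint}
\PP[z(R,X^R)H(\Delta_RX);R<\infty]=\int_E\PP[z(u(t),X^{u(t)})]\;(K_{v(t)}\QQ)(H)\,dt.
\end{equation}

\ref{t1}. By \eqref{eq:joint}, both independence and equivalence with the product law pass from $(u,v)$ to the pair formed by $(R,X^R)$ and $\Delta_RX$. Conversely, under $\PP'$ the variable $\tau(X)$ is uniform on $E$, and $(R,\tau(\Delta_RX))=(u,v)(\tau(X))$. So $u$ and $v$ are independent if $R$ and $\Delta_RX$ are. Now apply Lemma~\ref{lem:filtration}.

\ref{t2}. Put $A^*:=\iota(Q_0\times A)$ and $B^*:=\iota(\{0\}\times B)$. These sets are compact, and $A^*+B^*\subset[0,1]$ by \eqref{eq:carry}. By the same identity, with countably many exceptions a point $t$ belongs to $A^*+B^*$ exactly when $t\in E$, and $u(t)+v(t)$ is then its only representation. Take $O:=\Omega\times A^*$ and $\Gamma:=\{\tau\in B^*\}$. As $\Xi(X)$ has at most one point in $[0,1]$, the section of $O\cap\{\blacktriangle X\in\Gamma\}$ is
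$$\{s\in A^*:\tau(X)-s\in B^*\}.$$
By \eqref{eq:campbell}, $\tau(X)$ a.s.\ avoids the countable exceptional set. This proves \eqref{eq:rectangle}.

\ref{t3}. Construct $E',u',v',R'$ from $(F,x',y')$. The sets $E$ and $E'$ have the same measure, $u'$ has the law of $u$, and $v'$ has the law of $v$. Take $H=1$ and then $z=1$ in \eqref{eq:joint}. We find that, on the events where the respective times are finite, $(R',X^{R'})$ has the same sub-probability law as $(R,X^R)$, and $\Delta_{R'}X$ has the same sub-probability law as $\Delta_RX$.

Suppose that \eqref{eq:rectangle} holds. Lemma~\ref{lem:filtration}, applied to $Z=\one_{O^c}$ and to both times, gives
$$\PP[\one_{O^c}(R');R'<\infty]=\PP[\one_{O^c}(R);R<\infty]=0.$$
Likewise $\PP(\Delta_{R'}X\notin\Gamma,\ R'<\infty)=0$. So the rectangle contains $\llbracket R'\rrbracket$ up to evanescence, and $R=R'$ a.s.\ on $\{R'<\infty\}$, an event of positive probability. But $u(t)=u'(t)$ forces $x(g)=x'(g)$, where $g$ is read off from the expansion of $t$. Such $t$ form a Lebesgue null set. Hence $\PP(R=R'<\infty)=0$, a contradiction.
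\end{proof}

\begin{lemma}\label{lem:two}
There are decompositions $(F,x,y)$ and $(F,x',y')$, with $\hh(F)=1$, such that $x$ and $y$ are independent, $x'$ has the law of $x$, $y'$ has the law of $y$, and $x'\neq x$ a.e.
\end{lemma}

Informally, the digits come in blocks, which belong alternately to the two summands. Each block has two slots and a pointer. The content of the slot pointed to is sent as a message to the preceding block, and the first bit of the message decides in which slot the rest of it is added. When the summands are independent, messages often land in the slot that is not passed on, so the remote blocks are forgotten and the sum can be decoded. In the second solution every message lands in the slot that is passed on. Neither summand on its own can detect this.

\begin{proof}
Identify $G$ with $\prod_{i\geq0}G_i$, where $G_i:=\Ft\times\Ft^i\times\Ft^i$. For $\theta=(b,\theta^0,\theta^1)\in G_i$ put
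$$\beta(\theta):=b,\qquad\pi(\theta):=\theta^b,\qquad\bar\pi(\theta):=\theta^{1-b}.$$
The map $(\beta,\pi,\bar\pi)$ is a bijection of $G_i$. For $w=(a,m)\in\Ft\times\Ft^i=\Ft^{i+1}$, let $e(w)\in G_i$ be $(0,m,0)$ if $a=0$ and $(0,0,m)$ if $a=1$. Define $\psi_\theta:\Ft^{i+1}\to\Ft^i$ by
\begin{equation}\label{eq:psi}
\psi_\theta(w):=\pi(\theta+e(w))=\pi(\theta)+\one(a=\beta(\theta))\,m.
\end{equation}
For $\xi=(\xi_i)_{i\geq0}\in G$ put
$$\mathbf x(\xi)_i:=\begin{cases}\xi_i,&i\text{ even},\\ e(\pi(\xi_{i+1})),&i\text{ odd},\end{cases}\qquad
\mathbf y(\xi)_i:=\begin{cases}e(\pi(\xi_{i+1})),&i\text{ even},\\ \xi_i,&i\text{ odd}.\end{cases}$$
Then $\mathbf x$ depends only on the even blocks of $\xi$, and $\mathbf y$ only on the odd blocks. Together they determine $\xi$. Their sum $\Phi:=\mathbf x+\mathbf y$ is given by $\Phi(\xi)_i=\xi_i+e(\pi(\xi_{i+1}))$. We construct two solutions of the equation $\Phi(\xi)=g$.

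\smallskip
\emph{The first solution.} Let $\xi$ have law $\hh$, and put $\gamma:=\Phi(\xi)$ and $w_i:=\pi(\xi_{i+1})$. Given $(\xi_i)_{i>n}$, the map $(\xi_0,\dots,\xi_n)\mapsto(\gamma_0,\dots,\gamma_n)$ is triangular, hence bijective. So $\gamma$ has law $\hh$, and $(\gamma_0,\dots,\gamma_n)$ is independent of $w_n$. Also $\xi_i=\gamma_i+e(w_i)$, so that
\begin{equation}\label{eq:chain}
w_k=\psi_{\gamma_{k+1}}\circ\dots\circ\psi_{\gamma_n}(w_n),\qquad0\leq k<n.
\end{equation}

We claim that, for $i\geq3$, any two fixed points of $\Ft^{i+1}$ have the same image under $\psi_{\gamma_{i-2}}\circ\psi_{\gamma_{i-1}}\circ\psi_{\gamma_i}$ with probability at least $1/8$. Let $(a,m)$ and $(a',m')$ be their images under $\psi_{\gamma_i}$. By \eqref{eq:psi}, the difference of these images is a function of $\beta(\gamma_i)$, while $(a,m)$ is uniform and independent of $\beta(\gamma_i)$. Condition on $\beta(\gamma_i)$, which decides whether $a=a'$.
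\begin{itemize}
\item If $a=a'$, the second map merges the two points when $\beta(\gamma_{i-1})\neq a$. This has probability $1/2$.
\item If $a\neq a'$, then with probability $1/4$ we have $\beta(\gamma_{i-1})=a$ and the first bit of $m$ is $0$. The second images then differ by $m$, so their first bits agree. The third map merges them with probability at least $1/2$, as in the first case.
\end{itemize}
This proves the claim.

It follows that replacing $w_n$ by $0$ in \eqref{eq:chain} changes the result with probability at most $(7/8)^{\lfloor(n-k)/3\rfloor}$. Letting $n\to\infty$, we see that every $w_k$, and hence $\xi$, is a.s.\ a function of $\gamma$. So there is a Borel map $\sigma:G\to G$ that preserves $\hh$ and satisfies $\Phi(\sigma(g))=g$ on a Borel set $F$ of full measure. On $F$ put $x:=\mathbf x\circ\sigma$ and $y:=\mathbf y\circ\sigma$. These are independent.

\smallskip
\emph{The second solution.} For $g\in G$ let $w'_{-1}$ be the only element of $\Ft^0$, and define recursively, for $i\geq0$,
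$$w_i':=\big(\beta(g_i),\,\pi(g_i)+w'_{i-1}\big)\in\Ft^{i+1},\qquad\xi_i':=g_i+e(w_i').$$
Using \eqref{eq:psi} we get
\begin{equation}\label{eq:secondsol}
\beta(\xi_i')=\beta(g_i)=\text{the first bit of }w'_i,\qquad\pi(\xi_i')=w'_{i-1},\qquad\bar\pi(\xi_i')=\bar\pi(g_i).
\end{equation}
In particular $\Phi(\xi')_i=\xi'_i+e(w'_i)=g_i$. On $F$ put $x'(g):=\mathbf x(\xi')$ and $y'(g):=\mathbf y(\xi')$.

Let $g$ have law $\hh$. Given $g_0,\dots,g_{i-1}$, the pair $(w_i',\bar\pi(g_i))$ is uniform. Hence all the variables $w_i'$ and $\bar\pi(g_i)$, $i\geq0$, are independent and uniform. By \eqref{eq:secondsol}, $\xi_i'$ is uniform on $G_i$ and is a function of $w_i'$, $w'_{i-1}$ and $\bar\pi(g_i)$. For distinct $i$ of the same parity these triples have no variable in common. So the even blocks of $\xi'$ are independent and uniform, and the same is true of the odd blocks. Therefore $x'$ has the law of $x$, and $y'$ has the law of $y$.

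Finally, by \eqref{eq:secondsol} the first bit of $\pi(\xi'_{i+1})$ equals $\beta(\xi_i')$ for every $i$. The set of sequences with this property is $\hh$-null, and $\sigma$ preserves $\hh$. Hence $\xi'\neq\sigma(g)$ for a.e.\ $g$. Since $x'(g)=x(g)$ would imply $y'(g)=y(g)$, and then $\xi'=\sigma(g)$, we conclude that $x'\neq x$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We first find times that have all the required properties except finiteness. For \ref{II}, combine Lemma~\ref{lem:two} with parts \ref{t1} and \ref{t3} of Lemma~\ref{lem:transfer}.

For \ref{I}, let $S(b_1,b_2,\dots):=(0,b_1,b_2,\dots)$. In the group $\Ft\times\Ft\times G\times G$, which we identify with $G$, consider the compact sets
$$A:=\{(0,0,a,0),\,(1,0,0,a):a\in G\},\qquad B:=\{(0,0,b,b),\,(0,1,b,Sb):b\in G\}.$$
The four kinds of sums are
$$(0,0,a+b,b),\quad(0,1,a+b,Sb),\quad(1,0,b,a+b),\quad(1,1,b,a+Sb).$$
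So addition is injective on $A\times B$. Let $F:=A+B$, and let $(x,y)$ be the inverse map. In each of the four cases the last two coordinates form a continuous injective homomorphism of $(a,b)$. Its range has index $2$ in the second case and is all of $G\times G$ in the others. Hence under $\hh(\,\cdot\,\vert F)$ the four cases have probabilities $2/7$, $1/7$, $2/7$, $2/7$, and in each of them $(a,b)$ is uniform. The first bit of $x$ and the second bit of $y$ are thus dependent, although the law of $(x,y)$ is equivalent to the product of its marginals. Now apply parts \ref{t1} and \ref{t2} of Lemma~\ref{lem:transfer}.

It remains to make the times finite. Let $R_0=r(X)$ be either of them, where $r$ depends only on the path on $[0,5]$ and takes values in $[0,1]\cup\{\infty\}$. Put
$$N:=\min\{k\geq0:r(\Delta_{5k}X)<\infty\},\qquad R:=5N+r(\Delta_{5N}X).$$
The trials are independent and identically distributed, so $N$ is a.s.\ finite; set $R:=\infty$ where it is not. The event $\{N\geq k\}$ depends only on $X^{5k}$. Therefore $\Delta_{5N}X$ is independent of $(N,X^{5N})$ and has the law of $X$ given $\{R_0<\infty\}$. So the past and future at $R$ are distributed as those at $R_0$, with an independent piece prefixed to the past. This piece can be removed again, since $N=\lfloor R/5\rfloor$. Consequently $R$ is an independence time if and only if $R_0$ is, and equivalence with the product law passes from $R_0$ to $R$.

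If $R_0$ satisfies \eqref{eq:rectangle} with $O=\Omega\times A^*$, as in the proof of Lemma~\ref{lem:transfer}\ref{t2}, then $R$ satisfies it with the same $\Gamma$ and the optional set $\bigcup_{k\geq0}\{N\geq k\}\times(5k+A^*)$. Conversely, $\llbracket R_0\rrbracket=\llbracket R\rrbracket\cap(\Omega\times[0,1])$, so $R_0$ satisfies \eqref{eq:rectangle} whenever $R$ does. This proves both \ref{I} and \ref{II}.
\end{proof}

\end{document}
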